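\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\minhom{Min-Cost-Hom}
\newcommand\F{\mathcal F}
\newcommand\K{\mathcal K}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\DeclareMathOperator*\argmin{arg\,min}
\DeclareMathOperator\opt{Opt}

\title{Tractable \minhom\ Is Not Minimum Cut in Disguise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The tractable valued constraint languages on finite domains are now known, and linear programming takes care of the optimisation in all of them.
When a minimum cut would suffice is much less clear, since the known negative results concern gadgets that encode each variable separately.
We prove a lower bound that assumes nothing about the encoding.
There is a five-element \minhom\ problem, solved on $n$ variables by a linear program of size $O(n^2)$, for which every reduction to submodular set function minimisation that is linear in the weights needs a ground set of size $2^{\Omega(\sqrt n)}$.
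Two unconditional dichotomies follow.
The minimum 0-extension problem has cut formulations of polynomial size exactly when the metric is median, and \minhom\ for the order of a modular lattice has them exactly when the lattice is distributive.
\end{abstract}

\section{Introduction}
In the \emph{valued constraint satisfaction problem} (VCSP) one minimises a weighted sum of cost functions drawn from a fixed language over a finite domain.
The \emph{minimum cost homomorphism problem} (\minhom) is the case where all non-unary functions are hard constraints.
Early classifications covered the two-element domain~\cite{ccjk}, finite-valued languages~\cite{tz} and, in work of Uppman~\cite{uppman}, three-element Min-Sol and conservative \minhom.
Today the border between PO and NP-hard is known for every language~\cite{ko,kkr,bulatov,zhuk}.
On the tractable side one decides feasibility and then solves a linear program~\cite{ktz,kkr}.

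The oldest tractable cases need less.
They reduce to one minimum cut computation or, more generally, to minimising one submodular set function.
How far this method reaches is the question of Kolmogorov and Zabih~\cite{kz}.
With a suitable encoding of the labels it handles, for example, median metrics~\cite{chepoi} and basic $k$-submodular functions~\cite{iwy}.
In the other direction, \v{Z}ivn\'y, Cohen and Jeavons~\cite{zcj} found a submodular function that no cut gadget expresses.
Iwamasa~\cite{iwamasa} extended the theory to encodings by several vertices per variable, and showed that some bisubmodular and $k$-submodular functions have no submodular representation under the natural encodings.

These negative results assume that every variable has its own block of vertices and every constraint its own gadget.
They leave open that each tractable language is minimum cut in disguise, through a network of polynomial size whose vertices stand for arbitrary properties of the whole assignment.
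Lower bounds on extension complexity~\cite{yannakakis,fmptw} cannot exclude this, because the problems in question do have small linear programs.
The closest lower bounds that we know of are those of Fiorini and Pashkovich~\cite{fp}.
They concern a different model, in which solutions are paths in a network rather than cuts.

\bigskip
\noindent
{\bf Methods and Results.}
We consider all reductions in which the capacities, or the submodular function, depend linearly on the weights of the instance.
No locality, symmetry, uniformity or bound on the coefficients is required, and only the optimal value has to be preserved.
We prove that a tractable \minhom\ problem on the five-element diamond needs size $2^{\Omega(\sqrt n)}$ in this model (Theorem~\ref{thm:main}).
From this we classify \minhom\ on modular lattices (Theorem~\ref{thm:lattice}) and the minimum 0-extension problem on all finite metrics (Theorem~\ref{thm:metric}).
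In each case the size is either $O(n)$ or $2^{\Omega(\sqrt n)}$.
No complexity assumption is used.

The proof turns a reduction into signed weights on Boolean functions of the assignment.
It then fixes variables at random until an entropy-like potential stops decreasing.
At that point most of the weight behaves as if the encoding were local, and a parity argument on the three atoms of the diamond gives a contradiction.
The idea of recovering local structure through entropy and random restrictions is taken from the lower bounds for linear programs of Chan, Lee, Raghavendra and Steurer~\cite{clrs}.
Our potential is different, and it is applied to the cuts rather than to a factorisation of a slack matrix.

Section~\ref{s:prelim} fixes notation and Sect.~\ref{s:contrib} states the results.
The lower bound is proved in Sects.~\ref{s:model}, \ref{s:stable} and~\ref{s:main}.
The case analysis for metrics and the proofs of two routine lemmas are placed in appendices.

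\section{Preliminaries}
\label{s:prelim}
We write $[n]=\{1,\dots,n\}$ and use the convention $0\cdot\infty=0$.
For a set $R$, the \emph{crisp} function $\delta_R$ is $0$ on $R$ and $\infty$ elsewhere.
Let $\F$ be a finite family of functions $X\to\Q\cup\{\infty\}$ on a finite set $X$.
An \emph{instance} of $\F$ is a weight function $w:\F\to\Q_{\ge0}$, and
\[
\opt(w)=\min_{x\in X}\sum_{f\in\F}w(f)f(x).
\]

Let $\Gamma$ be a finite set of relations and $\Delta$ a finite set of unary cost functions on a domain $D$.
The $n$-variable instances of \minhom$(\Gamma,\Delta)$ are the instances of the family $\F_n(\Gamma,\Delta)$ on $D^n$ that consists of
\[
x\mapsto\delta_R(x_{v_1},\dots,x_{v_r})\quad\text{and}\quad x\mapsto\nu(x_v)
\]
for all $R\in\Gamma$, $\nu\in\Delta$ and $v,v_1,\dots,v_r\in[n]$.
For a rational metric $\mu$ on $D$, the \emph{minimum 0-extension problem} is given in the same way by the family $\F_n(\mu)$ of all functions $\mu(x_u,x_v)$ and $\mu(x_v,t)$ with $u,v\in[n]$ and $t\in D$.

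\bigskip
\noindent
{\bf Submodular Functions.}
A \emph{ring family} on a finite set $V$ is a nonempty set $\K\subseteq2^V$ closed under union and intersection.
A function $G:\K\to\R\cup\{\infty\}$ is \emph{submodular} if $G(S\cap T)+G(S\cup T)\le G(S)+G(T)$ for all $S,T\in\K$.
It is \emph{modular} if it is finite and equality always holds.
We need two standard facts.
The minimisers of a submodular function with a finite minimum form a ring family.
Every modular function has the form $S\mapsto\gamma+\sum_{j\in S}\alpha_j$, by Birkhoff's representation of distributive lattices~\cite{birkhoff}.

\bigskip
\noindent
{\bf Modular Lattices.}
Let $L$ be a finite modular lattice with bottom $0$, top $1$ and height function $h$.
We let $\Gamma_L$ consist of the order relation $\le$ and of all intervals $[s,t]$ as unary relations, and we put
\[
\Delta_L=\{h,\;h(1)-h\},\qquad \F_n(L)=\F_n(\Gamma_L,\Delta_L).
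\]
All these functions are submodular on $L$, so the basic linear programming relaxation solves \minhom$(\Gamma_L,\Delta_L)$~\cite{ktz}.
On $n$ variables it has size $O(n^2)$.
The \emph{diamond} $M_k$ is the lattice of height two with $k$ atoms.
A finite modular lattice is distributive if and only if none of its intervals is isomorphic to $M_k$ with $k\ge3$, see~\cite{birkhoff}.

\bigskip
\noindent
{\bf Metrics.}
Let $I(s,t)=\{p:\mu(s,p)+\mu(p,t)=\mu(s,t)\}$.
A \emph{median} of $t_1,t_2,t_3$ is a point of $I(t_1,t_2)\cap I(t_1,t_3)\cap I(t_2,t_3)$.
The metric is \emph{modular} if every triple has a median, and \emph{median} if every triple has exactly one.
A set is \emph{convex} if it contains $I(s,t)$ whenever it contains $s$ and $t$.
The graph $H_\mu$ joins distinct points $s,t$ when $I(s,t)=\{s,t\}$.
We use the following classical results~\cite{bandelt,mulder}, see also~\cite{bc,karzanov:median}.

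\begin{theorem}
\label{thm:known}
Let $\mu$ be a modular metric on a finite set $D$.
\begin{enumerate}
\item The graph $H_\mu$ is bipartite, and opposite edges of a 4-cycle have the same $\mu$-length.
A path in $H_\mu$ is shortest for $\mu$ if and only if it is shortest for unit lengths.
\item If $\mu$ is not median, then $H_\mu$ contains $K_{2,3}$.
\item If $\mu$ is median, then there are convex sets $S_1,\dots,S_m$ with convex complements and numbers $\lambda_i>0$ such that $\mu(s,t)$ is the sum of those $\lambda_i$ for which $S_i$ separates $s$ from $t$.
Moreover, pairwise intersecting convex sets have a common point.
\end{enumerate}
\end{theorem}

\section{Contributions}
\label{s:contrib}
We begin with the reductions to which the lower bound applies.

\begin{definition}[cut formulation]
A \emph{cut formulation} of $\F$ of size $N$ is a digraph with a source, a sink and $N$ other vertices, together with numbers $b_0(a),b_f(a)\in\R_{\ge0}\cup\{\infty\}$ for every arc $a$ and $\gamma_0,\gamma_f\in\R$, where $f\in\F$.
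For every instance $w$, the minimum cut under the capacities $b_0(a)+\sum_f w(f)b_f(a)$ must have value $\opt(w)+\gamma_0+\sum_f w(f)\gamma_f$.
\end{definition}

\begin{definition}[submodular formulation]
A \emph{submodular formulation} of $\F$ of size $N$ is a ring family $\K$ on an $N$-element set, together with a submodular function $G_f:\K\to\R\cup\{\infty\}$ for every $f\in\F$, such that every instance $w$ satisfies
\[
\opt(w)=\min_{S\in\K}\sum_{f\in\F}w(f)G_f(S).
\]
\end{definition}

Each $G_f$ may depend on the whole ground set and need not be efficiently computable.
Every family on $X$ has a formulation of size at most $|X|$, since all functions on a chain are submodular.
The next two lemmas are proved in Appendix~\ref{s:routine}.

\begin{lemma}
\label{lem:cut}
If $\F$ has a cut formulation of size $N$, then it has a submodular formulation of size $N$.
\end{lemma}

\begin{lemma}
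\label{lem:closure}
Suppose that $\F$ has a submodular formulation of size $N$, and let $g\in\F$ have a finite minimum.
Then each of the following has one as well.
\begin{enumerate}
\item The family $\F$ extended by a nonnegative rational combination of its members plus a rational constant.
\item The family $\F$ extended by $\delta_{\argmin g}$. The submodular function assigned to the new member can be taken $\{0,\infty\}$-valued.
\item The family of restrictions of the members of $\F$ to $\argmin g$.
\end{enumerate}
\end{lemma}

\subsection{\minhom\ on Modular Lattices}
Our main result is the following.

\begin{theorem}
\label{thm:main}
Let $k\ge3$.
If $\F_n(M_k)$ has a submodular formulation of size $N$, then
\[
n<3+3\cdot10^6\,\bigl(3+2\log_2(N+2)\bigr)^2 .
\]
In particular $N=2^{\Omega(\sqrt n)}$.
\end{theorem}

The proof has two ingredients.
Fix three atoms $a,b,c$ of $M_k$, and let $D_5=\{0,a,b,c,1\}$ and $X=D_5^n$.
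Suppose that we are given Boolean functions $e_j:X\to\{0,1\}$ and real numbers $\alpha_{v,j}$, for $j$ in a finite set $J$ and $v\in[n]$.
For nonempty $Y\subseteq X$, a \emph{$Y$-block} is a class of the partition of $J$ in which $j$ and $j'$ are equivalent when $e_j$ and $e_{j'}$ agree on $Y$.
We write $\alpha_v(T)=\sum_{j\in T}\alpha_{v,j}$.
The first ingredient, proved in Sect.~\ref{s:model}, extracts such data from a formulation.

\begin{lemma}
\label{lem:model}
If $\F_n(M_k)$ has a submodular formulation of size $N$, then there are $J$, $e_j$ and $\alpha_{v,j}$ with $|J|=N+2$ and
\begin{equation}
\label{eq:height}
\sum_{j\in J}\alpha_{v,j}\,e_j(x)=h(x_v)\qquad(x\in X,\ v\in[n])
\end{equation}
such that the following holds for every nonempty $Y\subseteq X$ and every $Y$-block $T$.
\begin{enumerate}
\item[(a)] $|\alpha_v(T)|\le2$ for all $v$.
\item[(b)] If $x_v=0$ on $Y$, then $\alpha_v(T)=0$.
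\item[(c)] If $x_v=x_z$ on $Y$, then $\alpha_v(T)=\alpha_z(T)$, and every $x\in X$ with $x_v\le x_z$ satisfies $\sum_{j\in T}(\alpha_{z,j}-\alpha_{v,j})\,e_j(x)\ge0$.
\item[(d)] Let $p,q\in\{a,b,c\}$ be distinct.
If $x_u\in\{0,p\}$, $x_{u'}\in\{0,q\}$ and $x_v=x_u\vee x_{u'}$ on $Y$, then $\alpha_v(T)=\alpha_u(T)+\alpha_{u'}(T)$.
\end{enumerate}
\end{lemma}

A \emph{pinning} $\rho$ assigns labels from $D_5$ to some of the variables, and $X_\rho$ is the set of its extensions in $X$.
The second ingredient says that, after a suitable pinning, whether two of the functions agree can usually be tested with the other variables of a small set fixed arbitrarily.
It is proved in Sect.~\ref{s:stable}.

\begin{proposition}
\label{prop:stable}
Take the data of Lemma~\ref{lem:model}, and let $n\ge4$ and $\ell=3+2\log_2|J|$.
There are a pinning $\rho$, a set $Q$ of four unpinned variables and, for each $z\in Q$, a division of the $X_\rho$-blocks into those that are \emph{good for $z$} and those that are \emph{bad for $z$}, with the following properties.
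\begin{enumerate}
\item[(i)] With $B$ ranging over the $X_\rho$-blocks,
\[
\sum_{z\in Q}\ \sum_{B\text{ bad for }z}|\alpha_z(B)|\ \le\ \frac{15000\,\ell^2}{n-3}\sum_{z\in Q}\sum_B|\alpha_z(B)| .
\]
\item[(ii)] Let $y,z\in Q$, possibly equal, let $B$ be good for $y$ and $B'$ good for $z$, and let $\omega:Q\to D_5$.
If the functions in $B$ and $B'$ agree on $X_{\rho\cup\omega}$, then they agree on $\{x\in X_\rho:x_y=\omega(y),\ x_z=\omega(z)\}$.
\end{enumerate}
\end{proposition}

Section~\ref{s:main} derives Theorem~\ref{thm:main} from these two statements.
The theorem settles all modular lattices.

\begin{theorem}
\label{thm:lattice}
Let $L$ be a finite modular lattice.
If $L$ is distributive, then $\F_n(L)$ has a cut formulation of size $O(n)$.
Otherwise every submodular formulation of $\F_n(L)$ has size $2^{\Omega(\sqrt n)}$.
\end{theorem}
\begin{proof}
If $L$ is distributive, represent $x_v$ by the set of join-irreducible elements below it, using one vertex for each variable and each join-irreducible element.
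Closure of these sets under going down, the order constraints and the interval constraints are all enforced by arcs of infinite capacity.
The height is the size of the set, so both cost functions are given by unit arcs at the source or the sink.

Otherwise some interval of $L$ is isomorphic to $M_k$ with $k\ge3$.
Restricting every variable to it by Lemma~\ref{lem:closure}, and shifting the cost functions by constants, gives a formulation of $\F_n(M_k)$ of the same size.
\hfill\qed
\end{proof}

\subsection{Minimum 0-Extension}
Karzanov~\cite{karzanov:0ext,karzanov:hard} and Hirai~\cite{hirai} proved that the minimum 0-extension problem is in PO if the metric is modular and orientable, and NP-hard otherwise.
We determine when it can be written as a small minimum cut problem.

\begin{theorem}
\label{thm:metric}
Let $\mu$ be a finite rational metric.
If $\mu$ is median, then $\F_n(\mu)$ has a cut formulation of size $O(n)$.
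Otherwise every submodular formulation of $\F_n(\mu)$ has size $2^{\Omega(\sqrt n)}$.
\end{theorem}

The first statement is Chepoi's algorithm~\cite{chepoi}, and the second is new.
Both are proved in Appendix~\ref{s:metric}.
The tractable metrics thus split into two classes, and Chepoi's class is exactly the one that minimum cut captures.

As an example, consider the path metrics of $K_{1,3}$, $K_{2,2}$ and $K_{2,3}$.
The first two are median and have cut formulations with $3n$ and $2n$ vertices.
The third is the metric $2h(x\vee y)-h(x)-h(y)$ of the lattice $M_3$.
It is submodular on $M_3$, so a linear program of size $O(n^2)$ with objective linear in $w$ solves it.
By Theorem~\ref{thm:metric}, no network with $2^{o(\sqrt n)}$ vertices and capacities linear in $w$ does.

\section{Proof of Lemma~\ref{lem:model}}
\label{s:model}
Let $\K\subseteq2^V$ and $(G_f)$ be a formulation of size $N$.
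By Lemma~\ref{lem:closure} we may assume that $G_f$ is $\{0,\infty\}$-valued when $f$ is crisp.
We say that $S\in\K$ \emph{satisfies} such an $f$ if $G_f(S)=0$.
The sets satisfying $f$ form a ring family.
Let $A_v$ and $B_v$ be the functions assigned to $h(x_v)$ and $2-h(x_v)$.
The definition of a formulation gives the following principle.
\begin{quote}
$(*)$ If $S$ satisfies some constraints, then a sum of functions $A_v$ and $B_v$ is, at $S$, at least the minimum of the corresponding sum of costs over the assignments satisfying those constraints.
\end{quote}

For $x\in X$, give weight one to every constraint that $x$ satisfies and to both cost functions at every variable.
This instance has optimum $2n$.
Let $S_x\in\K$ be a minimiser.
It satisfies all constraints that $x$ satisfies, among them $x_v\in[t,t]$ for the label $t$ of each variable $v$.
By $(*)$ we have $A_v(S_x)\ge h(x_v)$ and $B_v(S_x)\ge2-h(x_v)$.
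These values sum to $2n$, so all the inequalities are equalities.

Let $\K_0$ be the ring family generated by the sets $S_x$.
The submodular function $A_v+B_v$ has minimum $2$ and attains it at every $S_x$, hence on all of $\K_0$.
Also $A_v,B_v\ge0$ by $(*)$.
So $A_v$ is modular on $\K_0$, with values in $[0,2]$.
Write $A_v(S)=\gamma_v+\sum_{j\in S}\alpha_{v,j}$ on $\K_0$.

Put $J=V\cup\{\top,\bot\}$ with two new elements, and let $E(x)=S_x\cup\{\top\}$.
Let $e_j(x)=1$ exactly when $j\in E(x)$.
Set $\alpha_{v,\top}=\gamma_v$, and choose $\alpha_{v,\bot}$ so that $\alpha_v(J)=0$.
This gives \eqref{eq:height}.

For $Y\subseteq X$, let $\K(Y)$ be the ring family generated by $\emptyset$, $J$ and the sets $E(x)$ with $x\in Y$.
Every $\alpha_v$ vanishes at $\emptyset$ and at $J$.
Any other member of $\K(Y)$ is $S\cup\{\top\}$ for some $S\in\K_0$ that satisfies all constraints valid on $Y$, and there $\alpha_v$ takes the value $A_v(S)=2-B_v(S)$.
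Hence the following statements hold on $\K(Y)$.
\begin{enumerate}
\item $0\le\alpha_v\le2$.
\item If $x_v=0$ on $Y$, then $\alpha_v=0$. Indeed, $(*)$ gives $B_v\ge2$.
\item If $x_v\le x_z$ on $Y$, then $\alpha_v\le\alpha_z$. Indeed, $(*)$ gives $A_z+B_v\ge2$.
\item If $Y$ is as in (d), then $\alpha_v=\alpha_u+\alpha_{u'}$.
The constraints $x_u\in[0,p]$, $x_{u'}\in[0,q]$, $x_u\le x_v$ and $x_{u'}\le x_v$ imply $h(x_v)\ge h(x_u)+h(x_{u'})$.
So $(*)$ shows that the modular function $\alpha_v-\alpha_u-\alpha_{u'}$ is nonnegative on $\K(Y)$.
It is zero on the generators, and therefore everywhere.
\end{enumerate}

Now let $T$ be a $Y$-block.
Let $C'$ be the intersection of $J$ and all $E(x)$, $x\in Y$, that contain $T$.
Let $C$ be the intersection of $C'$ with the union of all $E(x)$, $x\in Y$, that are disjoint from $T$.
Then $C\subseteq C'$ are members of $\K(Y)$ and $C'\setminus C=T$.
Thus $\alpha_v(T)=\alpha_v(C')-\alpha_v(C)$, and statements 1--4 give (a), (b), (d) and the equality in (c).

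For the inequality in (c), let $S=C\cup(E(x)\cap C')$.
This set belongs to $\K(Y\cup\{x\})$, so $\alpha_z(S)\ge\alpha_v(S)$ by statement~3.
Since $\alpha_z(C)=\alpha_v(C)$ and $S\setminus C=E(x)\cap T$, the inequality follows.
\hfill\qed

\section{Proof of Proposition~\ref{prop:stable}}
\label{s:stable}
Let $\rho$ be a pinning, and let $P$ be a set of one or two unpinned variables.
Give each $X_\rho$-block $B$ the weight $\sum_{z\in P}|\alpha_z(B)|$.
For a union $Z$ of such blocks, let $m_{\rho,P}(Z)$ be their total weight, and put $W=m_{\rho,P}(J)$.
By \eqref{eq:height} at an assignment with $x_z=1$, and by Lemma~\ref{lem:model}(a),
\[
2\le W\le4|J|.
\]

Let $\phi(t)=t\log_2(16|J|/t)$, with $\phi(0)=0$.
This function is concave and increasing on $[0,4|J|]$.
For $\sigma:P\to D_5$ every $X_{\rho\cup\sigma}$-block is a union of $X_\rho$-blocks, and we define
\[
\Psi(\rho,\sigma)=\sum_{Z\text{ an }X_{\rho\cup\sigma}\text{-block}}\phi\bigl(m_{\rho,P}(Z)\bigr).
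\]
There are at most $|J|$ blocks, so Jensen's inequality gives
\begin{equation}
\label{eq:range}
4\le2W\le\Psi(\rho,\sigma)\le W\log_2(16|J|^2/W)\le W\ell\le4|J|\ell .
\end{equation}
In particular, any two values of $\ln\Psi$ differ by at most $\ln(|J|\ell)\le\ell$.

Suppose that $\rho'$ extends $\rho$ and leaves $P$ unpinned.
Each $X_{\rho\cup\sigma}$-block $Z$ lies in an $X_{\rho'\cup\sigma}$-block, which we call $Z^*$.
Passing from $\rho$ to $\rho'$ merges blocks, so $m_{\rho',P}(Z^*)\le m_{\rho,P}(Z^*)$ by the triangle inequality.
As $\phi$ is increasing,
\begin{equation}
\label{eq:drop}
\Psi(\rho,\sigma)-\Psi(\rho',\sigma)\ \ge\ \sum_{Z:\,m_{\rho,P}(Z)>0}m_{\rho,P}(Z)\log_2\frac{m_{\rho,P}(Z^*)}{m_{\rho,P}(Z)}\ \ge\ 0 .
\end{equation}

We now choose $\rho$ and $Q$.
Order the variables uniformly at random, and give them independent uniform labels from $D_5$.
Let $\rho_s$ pin the first $s$ variables to their labels.
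For $i\in\{1,2\}$ and $0\le s\le n-i$, let $a_i(s)$ be the expectation of $\ln\Psi(\rho_s,\sigma)$, where $\sigma$ pins the last $i$ variables to their labels.
By \eqref{eq:range} and \eqref{eq:drop}, the sequence $a_i$ is non-increasing and decreases by at most $\ell$ in total.

For $0\le s\le n-4$, let $Q$ consist of the four variables that follow the first $s$, and let $\omega:Q\to D_5$ give their labels.
For $P\subseteq Q$ of size one or two, put
\[
d(P,\omega)=\ln\Psi(\rho_s,\omega|_P)-\ln\Psi(\rho_s\cup\omega|_{Q\setminus P},\,\omega|_P)\ \ge\ 0 .
\]
By symmetry, when $P$ occupies $i$ given positions, its expectation is $a_i(s)-a_i(s+4-i)$.
Summing over $s$ gives at most $(4-i)\ell$.
There are four sets $P$ of size one and six of size two.
So for some $s$ the expectation of $\sum_P d(P,\omega)$ is at most $24\ell/(n-3)$.
As $\omega$ is uniform among $5^4=625$ maps, we can fix $\rho=\rho_s$ and $Q$ such that
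\begin{equation}
\label{eq:small}
\sum_{\omega:Q\to D_5}\sum_P d(P,\omega)\le\frac{15000\,\ell}{n-3}.
\end{equation}

Given $P$ and $\omega$, use the notation above with $\sigma=\omega|_P$ and $\rho'=\rho\cup\omega|_{Q\setminus P}$.
Call an $X_{\rho\cup\sigma}$-block $Z$ \emph{light} if $m_{\rho,P}(Z)\le\frac12m_{\rho,P}(Z^*)$.
By \eqref{eq:drop}, \eqref{eq:range} and the inequality $1-t\le-\ln t$, the light blocks have total weight at most
\[
\Psi(\rho,\sigma)-\Psi(\rho',\sigma)\le\Psi(\rho,\sigma)\,d(P,\omega)\le W\ell\,d(P,\omega).
\]
Declare an $X_\rho$-block bad for $z$ if it lies in a light block for some $P$ containing $z$ and some $\omega$.
Since $W\le\sum_{z\in Q}\sum_B|\alpha_z(B)|$, summing over $P$ and $\omega$ and using \eqref{eq:small} gives (i).

For (ii), take $P=\{y,z\}$, and let $Z$ and $Z'$ be the $X_{\rho\cup\sigma}$-blocks containing $B$ and $B'$.
By assumption they lie in the same $X_{\rho\cup\omega}$-block.
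Neither is light, so each carries more than half of its weight.
Hence $Z=Z'$.
\hfill\qed

\section{Proof of Theorem~\ref{thm:main}}
\label{s:main}
Suppose that $n-3\ge3\cdot10^6\ell^2$, where $\ell=3+2\log_2(N+2)$.
Apply Lemma~\ref{lem:model} and Proposition~\ref{prop:stable}.
We call the $X_\rho$-blocks \emph{nodes}, and identify each node with the Boolean function on $X_\rho$ that its members define.
Square brackets denote subsets of $X_\rho$, as in $[x_v=0]$.
The \emph{$z$-mass} of a set of nodes is the sum of $|\alpha_z(e)|$ over its members $e$, and $m_z$ is the $z$-mass of all nodes.

Write $Q=\{v,v',u,u'\}$, where $m_v$ is the largest of the four masses.
Let $\beta$ be the left-hand side in Proposition~\ref{prop:stable}(i).
Then
\begin{equation}
\label{eq:beta}
\beta\le\tfrac1{200}\cdot4m_v=m_v/50,\qquad m_v>0 .
\end{equation}
Proposition~\ref{prop:stable}(ii) will be used in two forms.
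\begin{enumerate}
\item[(A)] Let $e$ be good for $y$ and $f$ good for $z$.
Suppose that they agree on a set defined by conditions on the variables in $Q$, and that this set has a point with $x_y=s$ and $x_z=t$.
Then $e=f$ on $[x_y=s,x_z=t]$.
In particular, two nodes that are good for $y$ are equal if they agree on such a set in which $x_y$ takes every value.
\item[(B)] Let $y,y',z\in Q$ be distinct, let $e$ be good for $y$ and $f$ good for $z$, and let $g$ be any node.
If $e=g$ on $[x_y=s,x_{y'}=s']$ and $g=f$ on $[x_{y'}=s',x_z=t]$, then $e=f$ on $[x_y=s,x_z=t]$.
\end{enumerate}

\bigskip
\noindent
{\bf Partners.}
Let $z\in\{v',u\}$, and let $T$ be an $[x_v=x_z]$-block.
By (A) it contains at most one node that is good for $v$ and at most one that is good for $z$.
Let $b_z(T)$ be the $v$-mass of its nodes that are bad for $v$, plus the $z$-mass of its nodes that are bad for $z$.
Note that $\sum_T b_z(T)\le\beta$.

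Call a node $e$ \emph{regular} if it is good for $v$ and, for both $z\in\{v',u\}$, the $[x_v=x_z]$-block $T$ containing it satisfies $2b_z(T)<|\alpha_v(e)|$.
The nodes that are not regular have $v$-mass at most $\beta+2\beta+2\beta=5\beta$.

\begin{lemma}
\label{lem:partner}
Let $e$ be regular, let $z\in\{v',u\}$, and let $T$ be the $[x_v=x_z]$-block containing $e$.
Then $T$ contains a node $e_z$ that is good for $z$ and satisfies $|\alpha_z(e_z)-\alpha_v(e)|\le b_z(T)$.
If $\alpha_v(e)>0$, then $e\le e_z$ on $[x_v\le x_z]$ and $e\ge e_z$ on $[x_v\ge x_z]$.
If $\alpha_v(e)<0$, then these two inequalities between $e$ and $e_z$ are reversed.
\end{lemma}
\begin{proof}
Write $b=b_z(T)$.
By Lemma~\ref{lem:model}(c) we have $\alpha_v(T)=\alpha_z(T)$.
Since $|\alpha_v(e)|>b$, the nodes that are bad for $z$ cannot account for this value.
So $e_z$ exists, and the first inequality follows.
Thus $\alpha_v(e)$ and $\alpha_z(e_z)$ have the same sign, and both exceed $b$ in absolute value.
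For $x\in[x_v\le x_z]$, Lemma~\ref{lem:model}(c) also gives
\[
\alpha_z(e_z)\,e_z(x)-\alpha_v(e)\,e(x)\ge-b .
\]
For positive signs this excludes $(e(x),e_z(x))=(1,0)$, and for negative signs it excludes $(0,1)$.
The set $[x_v\ge x_z]$ is treated by exchanging the roles of $v$ and $z$.
\hfill\qed
\end{proof}

We write $e'$ for $e_{v'}$.
A regular node $e$ is \emph{flat} if $e=e'$ on $[x_v=1,x_{v'}=0]$, and \emph{sharp} otherwise.
Informally, a sharp node notices the difference between the bottom and the top of the diamond.

\begin{lemma}
\label{lem:sharp}
The sharp nodes have $v$-mass at least $m_v/2-6\beta$.
\end{lemma}
\begin{proof}
Let $e$ be flat.
We have $e_u=e$ on $[x_u=1,x_v=1]$, so (B) gives $e_u=e'$ on $[x_u=1,x_{v'}=0]$.
On this set $x_{v'}\le x_v\le x_u$, and by Lemma~\ref{lem:partner} the value of $e$ lies between those of $e'$ and $e_u$.
Hence $e=e'$ there.
By (A) it follows that $e=e'$ on all of $Y=[x_{v'}=0]$.

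Again by (A), distinct flat nodes lie in distinct $Y$-blocks.
So their partners $e'$ also lie in distinct $Y$-blocks.
Every $Y$-block $T$ has $\alpha_{v'}(T)=0$, by Lemma~\ref{lem:model}(b).
The weight of each partner is therefore cancelled by other nodes of its block, and none of these is the partner of a flat node.
Consequently the partners of the flat nodes have $v'$-mass at most $m_{v'}/2\le m_v/2$.

By Lemma~\ref{lem:partner} the flat nodes have $v$-mass at most $m_v/2+\beta$.
Subtracting this and the mass of the nodes that are not regular from $m_v$ proves the lemma.
\hfill\qed
\end{proof}

\bigskip
\noindent
{\bf Pairs of Atoms.}
For $(p,q)\in\{(a,b),(a,c),(b,c)\}$ let
\[
Y_{pq}=\bigl[x_u\in\{0,p\},\ x_{u'}\in\{0,q\},\ x_v=x_u\vee x_{u'}\bigr].
\]

\begin{lemma}
\label{lem:match}
There is a sharp node $e$ that, on each of the three sets $Y_{pq}$, agrees with some node that is good for $u$ or for $u'$.
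\end{lemma}
\begin{proof}
Fix $(p,q)$.
We first show that if a $Y_{pq}$-block contains a sharp node $e$ and a regular node $f$, then $\alpha_v(e)$ and $\alpha_v(f)$ have the same sign.
Suppose that $\alpha_v(e)>0>\alpha_v(f)$; the other case is obtained by reversing the inequalities below.
The set $Y_{pq}$ has points with $x_v=0$ and with $x_v=1$.
By (A) we get $e=f$ on $[x_v=0]$ and on $[x_v=1]$.
Then $e'=e=f=f'$ on $[x_v=x_{v'}=0]$, and (A) gives $e'=f'$ on $[x_{v'}=0]$.
On $[x_v=1,x_{v'}=0]$, Lemma~\ref{lem:partner} now yields
\[
e\ge e'=f'\ge f=e .
\]
So $e$ is flat, a contradiction.

Let $T$ be a $Y_{pq}$-block that contains a sharp node but no node that is good for $u$ or for $u'$.
By what we just proved, $|\alpha_v(T)|$ is at least the $v$-mass of the sharp nodes in $T$ minus the $v$-mass of the nodes in $T$ that are not regular.
On the other hand $\alpha_v(T)=\alpha_u(T)+\alpha_{u'}(T)$ by Lemma~\ref{lem:model}(d), and only bad nodes contribute to the right-hand side.
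Summing over all such $T$, their sharp nodes have $v$-mass at most $5\beta+\beta=6\beta$.

The three pairs together exclude sharp nodes of $v$-mass at most $18\beta$.
By \eqref{eq:beta} this is less than $m_v/2-6\beta$, so Lemma~\ref{lem:sharp} leaves a sharp node that is not excluded.
\hfill\qed
\end{proof}

\bigskip
\noindent
{\bf The Contradiction.}
Fix the node $e$ of Lemma~\ref{lem:match}.
Call labels $s,t\in D_5$ \emph{linked} if there are $z\in\{u,u'\}$, a node $g$ that is good for $z$, and a label $r$ such that $e=g$ both on $[x_v=s,x_z=r]$ and on $[x_v=t,x_z=r]$.

On $Y_{pq}$ the triple $(x_u,x_{u'},x_v)$ takes the values
\[
(0,0,0),\quad(0,q,q),\quad(p,0,p),\quad(p,q,1).
\]
If $e$ agrees on $Y_{pq}$ with a node that is good for $u$, then (A) shows that $q$ is linked to $0$ and $p$ is linked to $1$.
If the node is good for $u'$, then $p$ is linked to $0$ and $q$ is linked to $1$.
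So in each pair of atoms one is linked to $0$ and the other to $1$.
A triangle has no proper 2-colouring, so some atom is linked to both $0$ and $1$.

Let $\Sigma$ be the set of labels $s$ such that $e=e'$ on $[x_v=s,x_{v'}=0]$.
Clearly $0\in\Sigma$.
Suppose that $s\in\Sigma$ is linked to $t$ through $z$, $g$ and $r$.
By (B), with $v$ as the middle variable, $e'=g$ on $[x_{v'}=0,x_z=r]$.
By (B) again, with $z$ as the middle variable, $e=e'$ on $[x_v=t,x_{v'}=0]$.
Hence $t\in\Sigma$.

It follows that $1\in\Sigma$, which means that $e$ is flat.
This contradicts the choice of $e$ and proves the theorem.
\hfill\qed

\section{Concluding Remarks}
We have shown that linear programming is stronger than submodular minimisation, by a factor $2^{\Omega(\sqrt n)}$ in size, as a target for linear reductions from tractable VCSPs.
For metrics and for modular lattices we have determined exactly where the gap occurs.

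The bound concerns a single exact minimisation.
It says nothing about approximate formulations, or about algorithms that compute many cuts and choose each one adaptively, such as Karzanov's algorithm for $K_{2,r}$~\cite{karzanov:2r}.
The exponent is also open, since the best upper bound we know for $M_3$ is $5^n$.

A classification for all tractable languages remains to be found, and bisubmodular functions are a natural next case.
It would also be interesting to replace the ring family by a sublattice of a power of some other finite lattice, and to ask whether any one lattice suffices for all diamonds.

\begin{thebibliography}{99}
\bibitem{bandelt} Bandelt, H.-J.: Networks with Condorcet solutions. European J. Oper. Res. 20 (1985)
\bibitem{bc} Bandelt, H.-J., Chepoi, V.: Metric graph theory and geometry: a survey. Contemp. Math. 453 (2008)
\bibitem{birkhoff} Birkhoff, G.: Lattice Theory, 3rd edn. AMS (1967)
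\bibitem{bulatov} Bulatov, A.: A dichotomy theorem for nonuniform CSPs. In: FOCS (2017)
\bibitem{clrs} Chan, S.O., Lee, J.R., Raghavendra, P., Steurer, D.: Approximate constraint satisfaction requires large LP relaxations. J. ACM 63(4) (2016)
\bibitem{chepoi} Chepoi, V.: A multifacility location problem on median spaces. Discrete Appl. Math. 64 (1996)
\bibitem{ccjk} Cohen, D., Cooper, M., Jeavons, P., Krokhin, A.: The complexity of soft constraint satisfaction. Artif. Intell. 170 (2006)
\bibitem{fmptw} Fiorini, S., Massar, S., Pokutta, S., Tiwary, H.R., de Wolf, R.: Exponential lower bounds for polytopes in combinatorial optimization. J. ACM 62(2) (2015)
\bibitem{fp} Fiorini, S., Pashkovich, K.: Uncapacitated flow-based extended formulations. Math. Program. 153 (2015)
\bibitem{hirai} Hirai, H.: Discrete convexity and polynomial solvability in minimum 0-extension problems. Math. Program. 155 (2016)
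\bibitem{iwamasa} Iwamasa, Y.: On a general framework for network representability in discrete optimization. J. Comb. Optim. 36 (2018)
\bibitem{iwy} Iwata, Y., Wahlstr\"om, M., Yoshida, Y.: Half-integrality, LP-branching, and FPT algorithms. SIAM J. Comput. 45(4) (2016)
\bibitem{karzanov:0ext} Karzanov, A.V.: Minimum 0-extensions of graph metrics. European J. Combin. 19 (1998)
\bibitem{karzanov:2r} Karzanov, A.V.: A combinatorial algorithm for the minimum $(2,r)$-metric problem and some generalizations. Combinatorica 18 (1998)
\bibitem{karzanov:median} Karzanov, A.V.: One more well-solved case of the multifacility location problem. Discrete Optim. 1 (2004)
\bibitem{karzanov:hard} Karzanov, A.V.: Hard cases of the multifacility location problem. Discrete Appl. Math. 143 (2004)
\bibitem{kkr} Kolmogorov, V., Krokhin, A., Rol\'{\i}nek, M.: The complexity of general-valued CSPs. SIAM J. Comput. 46(3) (2017)
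\bibitem{ktz} Kolmogorov, V., Thapper, J., \v{Z}ivn\'y, S.: The power of linear programming for general-valued CSPs. SIAM J. Comput. 44(1) (2015)
\bibitem{kz} Kolmogorov, V., Zabih, R.: What energy functions can be minimized via graph cuts? IEEE Trans. Pattern Anal. Mach. Intell. 26(2) (2004)
\bibitem{ko} Kozik, M., Ochremiak, J.: Algebraic properties of valued constraint satisfaction problem. In: ICALP (2015)
\bibitem{mulder} Mulder, H.M.: The Interval Function of a Graph. Math. Centre Tracts 132 (1980)
\bibitem{tz} Thapper, J., \v{Z}ivn\'y, S.: The complexity of finite-valued CSPs. J. ACM 63(4) (2016)
\bibitem{uppman} Uppman, H.: The complexity of three-element Min-Sol and conservative Min-Cost-Hom. In: ICALP (2013)
\bibitem{yannakakis} Yannakakis, M.: Expressing combinatorial optimization problems by linear programs. J. Comput. Syst. Sci. 43(3) (1991)
\bibitem{zhuk} Zhuk, D.: A proof of the CSP dichotomy conjecture. J. ACM 67(5) (2020)
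\bibitem{zcj} \v{Z}ivn\'y, S., Cohen, D., Jeavons, P.: The expressive power of binary submodular functions. Discrete Appl. Math. 157(15) (2009)
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:metric}}
\label{s:metric}
There are three cases.
In the last two we start from a submodular formulation of $\F_n(\mu)$ and apply the operations of Lemma~\ref{lem:closure}, which do not change its size.

\subsection{$\mu$ Is Median}
We include the argument of~\cite{chepoi} for completeness.
Take $S_i$ and $\lambda_i$ from Theorem~\ref{thm:known}.
By complementing we may assume that no $S_i$ contains a fixed point $o\in D$.
An instance is a weighted undirected graph on the disjoint union of $[n]$ and $D$.
Let $\kappa$ be its cut function, and let $A_i$ be the smallest minimiser of $\kappa$ among the sets whose intersection with $D$ is $S_i$.
Every assignment costs at least $\sum_i\lambda_i\kappa(A_i)$.

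If $S_i\subseteq S_j$, then $A_i\subseteq A_j$, because
\[
\kappa(A_i\cap A_j)+\kappa(A_i\cup A_j)\le\kappa(A_i)+\kappa(A_j).
\]
If $S_i\cap S_j=\emptyset$, then $A_i\cap A_j=\emptyset$, because
\[
\kappa(A_i\setminus A_j)+\kappa(A_j\setminus A_i)\le\kappa(A_i)+\kappa(A_j).
\]
For a variable $v$, choose $S_i$ when $v\in A_i$ and $D\setminus S_i$ otherwise.
The chosen convex sets intersect pairwise, by the two observations and because all complements contain $o$.
Let $x_v$ be a common point.
The resulting assignment costs exactly $\sum_i\lambda_i\kappa(A_i)$.
This is the minimum cut of a network with $mn$ inner vertices, made of one copy of the instance for each $i$, scaled by $\lambda_i$, with $S_i$ contracted into the source and $D\setminus S_i$ into the sink.

\subsection{$\mu$ Is Modular but Not Median}
By Theorem~\ref{thm:known}, $H_\mu$ has two vertices, which we call $0$ and $1$, with $k\ge3$ common neighbours.
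The interval $I(0,1)$ consists of $0$, $1$ and these neighbours, and we identify it with $M_k$.
The 4-cycles through $0$ and $1$ force the $2k$ edges at $0$ and $1$ in this interval to have a common length, which we may scale to one.
Then $\mu$ restricts to the path metric of $K_{2,k}$.

Restrict each variable to $I(0,1)$ by minimising $\mu(x_v,0)+\mu(x_v,1)$.
There we have $\mu(\cdot,0)=h$ and $\mu(\cdot,1)=2-h$.
The lattice interval $[s,t]$ is the set of minimisers of $\mu(\cdot,s)+\mu(\cdot,t)$.
The order relation is the set of minimisers of
\[
\mu(0,x_u)+\mu(x_u,x_v)+\mu(x_v,1).
\]
We obtain a formulation of $\F_n(M_k)$, and Theorem~\ref{thm:main} applies.

\subsection{$\mu$ Is Not Modular}
The gadget below is of the kind used in Karzanov's hardness proofs~\cite{karzanov:0ext,karzanov:hard}.
Choose $t_1,t_2,t_3$ without a median and with the smallest possible perimeter.
Then $I(t_1,t_2)\cap I(t_1,t_3)=\{t_1\}$.
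Indeed, any other point of this intersection would form with $t_2$ and $t_3$ a triple of smaller perimeter, and a median of that triple would be a median of $t_1,t_2,t_3$.

Let $A=\mu(t_1,t_2)+\mu(t_1,t_3)$ and $C=\mu(t_2,t_3)$, and put $\theta=C/A$.
Note that $0<\theta<1$.
For $p\in I(t_1,t_2)$ and $q\in I(t_1,t_3)$ write $\sigma=\mu(t_1,p)+\mu(t_1,q)$, and consider
\[
g(p,q)=\mu(p,q)+\theta\bigl(\mu(p,t_2)+\mu(q,t_3)\bigr)=C+\mu(p,q)-\theta\sigma .
\]
\begin{itemize}
\item If $t_1,p,q$ have a median, it must be $t_1$.
Then $\mu(p,q)=\sigma\ge\theta\sigma$, with equality only when $p=q=t_1$.
\item Otherwise $\sigma+\mu(p,q)\ge A+C$ by the minimality of the perimeter.
Then $\mu(p,q)\ge C\ge\theta\sigma$, with equality throughout only when $\sigma=A$, that is, when $(p,q)=(t_2,t_3)$.
\end{itemize}
So the minimisers of $g$ are $(t_1,t_1)$ and $(t_2,t_3)$.
The same argument at the corners $t_3$ and $t_2$ gives the relations $\{(t_3,t_3),(t_1,t_2)\}$ and $\{(t_2,t_2),(t_3,t_1)\}$.
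Imposing the three relations on $(p,q)$, $(q,s)$ and $(s,p')$ leaves exactly two values of $(p,q,s,p')$, namely
\[
(t_1,t_1,t_2,t_2)\quad\text{and}\quad(t_2,t_3,t_3,t_1).
\]

Thus each group of four variables encodes a Boolean variable $y_i$, with the first value standing for $0$.
Up to the factor $\mu(t_1,t_2)$, the functions $\mu(p_i,t_1)$ and $\mu(p_i,t_2)$ are $y_i$ and $1-y_i$.
Likewise $\mu(p_i,p_j)$ and $\mu(p_i,p'_j)$ are the indicators of $y_i\ne y_j$ and $y_i=y_j$.
Their nonnegative combinations, plus constants, give every rational quadratic polynomial in the $y_i$.

Finally, represent a variable $v$ over $M_3$ by five Boolean variables $y_{v,t}$, and restrict to the minimisers of $(\sum_t y_{v,t}-1)^2$.
Both cost functions are linear in the $y_{v,t}$.
Every unary or binary relation is the set of minimisers of the polynomial that counts its forbidden tuples, which has degree at most two.
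After fixing any unused variables, we obtain a formulation of $\F_{\lfloor n/20\rfloor}(M_3)$, and Theorem~\ref{thm:main} applies.
\hfill\qed

\section{Proofs of Lemmas~\ref{lem:cut} and~\ref{lem:closure}}
\label{s:routine}
If $g$ and $g'$ are functions from a finite set to $\R\cup\{\infty\}$ and $\min g$ is finite, then
\begin{equation}
\label{eq:limit}
\lim_{\lambda\to\infty}\min\bigl(g'+\lambda(g-\min g)\bigr)=\min_{\argmin g}g' .
\end{equation}

For Lemma~\ref{lem:cut}, let $G_f(S)$ be the capacity under $b_f$ of the cut whose source side has inner vertices $S$, minus $\gamma_f$.
Define $G_0$ in the same way.
These functions are submodular, and $\opt(w)=\min(G_0+\sum_f w(f)G_f)$.
The instance $w=0$ shows that $\min G_0=0$.
Applying the identity to $w/\lambda$ gives $\opt(w)=\min(\lambda G_0+\sum_f w(f)G_f)$ for every rational $\lambda>0$.
By \eqref{eq:limit}, the functions $G_f$ restricted to the ring family $\argmin G_0$ are a submodular formulation.

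For part~1 of Lemma~\ref{lem:closure}, assign to the new member the same combination of the functions $G_f$, plus the same constant.
For part~2, note that $\min G_g=\min g$, and assign to the new member the function $\delta_{\argmin G_g}$, which is submodular.
Given an instance of $\F$, increase the weight of $g$ by $\lambda$ and subtract $\lambda\min g$ from both sides of the defining identity.
By \eqref{eq:limit} the limit is the required identity for the instances that use the new member.
The same limit proves part~3, with the ring family $\argmin G_g$.
\hfill\qed

\end{document}
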